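\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{namedtheorem}{Theorem}
\renewcommand{\thenamedtheorem}{\Alph{namedtheorem}}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\bP{{\mathbb P}}
\def\bC{{\mathbb C}}
\def\cO{{\mathcal O}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\tC{{\widetilde C}}

\begin{document}

\title[Degrees of rational maps from hypersurfaces]{Cayley-Bacharach conditions and the degrees of rational maps from very general hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the degrees of dominant rational maps to $\bP^2$ from a very general surface of degree $d\geq 72$ in $\bP^3$. A positive integer $hd-b$, with $0\leq b<d$, is such a degree if and only if $b\leq\min\{h^2,h(h+3)/2\}$. We solve the same problem for very general hypersurfaces of large degree and dimension $n\geq 3$ in the range $h\geq 2n^2$. The answer for threefolds is the same as for surfaces, while for $n\geq 4$ the bound on $b$ drops by one. As applications, we compute the largest integer which is not the degree of a map, and we show that many of the gaps are not detected by correspondences with null trace.
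\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective variety of dimension $n$, and let $\cL(X)$ be the set of degrees of dominant rational maps $X\dashrightarrow\bP^n$. Its least element is the \emph{degree of irrationality} of $X$. When $X$ is a curve, $\cL(X)$ is the \emph{L\"uroth semigroup} of Moh and Heinzer \cite{MH}. The main tool for studying it is the Cayley-Bacharach condition. A finite set $\Gamma\subset\bP^N$ is $CB(k)$ if every form of degree $k$ vanishing at all the points of $\Gamma$ but one vanishes on $\Gamma$. If $X\subset\bP^{n+1}$ is a smooth hypersurface of degree $d$, the general fiber of a dominant map $X\dashrightarrow\bP^n$ is $CB(d-n-2)$.

For smooth plane curves the picture is complete. Write a positive integer $m$ in the form
\begin{equation}\label{hb}
m=hd-b,\qquad h\geq 1,\quad 0\leq b<d.
\end{equation}
Noether's theorem says that the least element of $\cL(X)$ is $d-1$. Greco and Raciti \cite{GR} and Coppens \cite{C} proved that $m\in\cL(X)$ if and only if $b\leq h^2$.

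In higher dimension, the counterpart of Noether's theorem was established in \cite{BCD} and \cite{BDELU}: the least element is again $d-1$ if $X$ is very general and $d\geq 2n+1$. Lopez and Pirola \cite{LP} found the first gaps above this value for surfaces. Picoco \cite{P} extended their result, showing that a degree $m\leq 5(d-n)-21$ satisfies $h(d-n+1-h)\leq m\leq hd$ for some $h\leq 4$. Banerjee's theorem \cite{Ba} gives restrictions of the same kind for any fixed $h$ when $d\gg h$, and Levinson, Stapleton and Ullery \cite{LSU} used it to describe the maps of least degree from very positive divisors. These results give necessary conditions, and they leave open the following question.

\begin{question}\label{question}
Which integers are degrees of dominant rational maps from a very general hypersurface $X\subset\bP^{n+1}$ to $\bP^n$?
\end{question}

To state our answer, let $\sigma(h)=h(h+3)/2$ be the dimension of the linear system of plane curves of degree $h$, and set
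\begin{equation}\label{beta}
\beta(h)=\begin{cases}\sigma(h)&\text{if } n\in\{2,3\}\text{ and }h\geq 3,\\ \sigma(h)-1&\text{otherwise.}\end{cases}
\end{equation}

\begin{namedtheorem}\label{ThA}
Let $X\subset\bP^3$ be a very general surface of degree $d\geq 72$, and let $m=hd-b$ be as in \eqref{hb}. Then $m\in\cL(X)$ if and only if $b\leq\beta(h)$.
\end{namedtheorem}

Thus $\cL(X)$ consists of the intervals
$$[d-1,d],\quad[2d-4,2d],\quad[3d-9,3d],\quad[4d-14,4d],\quad[5d-20,5d],\ \dots$$
until these merge, and of all the larger integers.

\begin{namedtheorem}\label{ThB}
Let $n\geq 3$, let $X\subset\bP^{n+1}$ be a very general hypersurface of degree $d\geq 8(n+1)^2$, and let $m=hd-b$ be as in \eqref{hb}. If $b\leq\beta(h)$, then $m\in\cL(X)$. The converse holds whenever $h\geq 2n^2$.
\end{namedtheorem}

In both theorems the necessary condition holds for dominant maps of degree $m\geq2$ to \emph{any} $n$-fold, so we are also describing the indices of the subfields of $\bC(X)$. Theorem \ref{ThB} leaves undecided a number of degrees which is bounded in terms of $n$ alone (Remark \ref{undecided}). Some lower bound on $h$ is needed in it, because for $n\geq 9$ there are maps with $h=2$ and $b>\beta(2)$ (Proposition \ref{exotic}). For large $d$ we obtain in every dimension the exact value of the largest gap of $\cL(X)$, which is $\sqrt2\,d^{3/2}+O(d)$ (Corollary \ref{largest}).

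The Cayley-Bacharach condition is not enough to prove these theorems: every $m$ with $b\leq h^2$ is the degree of a correspondence with null trace (Subsection \ref{nulltrace}). We use it, following the strategy of \cite{BCD}, \cite{BDELU} and \cite{LSU}, to reduce to maps cut out by a family of curves of degree $h$ with one member through the general point of $\bP^{n+1}$. The integer $b$ then counts the intersections with $X$ that are absorbed by fixed points, and the main work is to bound it.

The critical case is that of plane curves. We show that each unit by which $b$ exceeds $\sigma(h)-1$ imposes a condition on the jets of order at least two of the plane sections of $X$. When the planes are those through a line, each such condition has codimension at least $\binom{n+1}{2}$, whereas the line depends on $2n$ parameters. One condition can therefore be met only if $n\leq3$. It is then realized by the classical Reiss relation, which explains the two cases in \eqref{beta}. When the planes only share a point, we find a rational curve of planes through a line, and we rule it out by adapting the kernel bundle argument of Ein and Voisin \cite{E,V}.

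Section 2 contains the facts we need on $CB(k)$ sets, and Section 3 the reduction to families of curves. We bound $b$ for non-planar curves in Section 4 and for plane curves in Section 5. In Section 6 we construct the maps and prove Theorems \ref{ThA} and \ref{ThB}. Section 7 contains the applications.

\section{Curves through points satisfying the Cayley-Bacharach condition}

A $CB(k)$ set is also $CB(k-1)$, and its general projection to $\bP^2$ is $CB(k)$. A reduced curve $C$ of degree $s$ is cut out set-theoretically by cones of degree $s$. Hence $\Gamma\setminus C$ is $CB(k-s)$ if $\Gamma$ is $CB(k)$, and an integral curve of degree $h$ not contained in $C$ meets it in at most $sh$ points.

\begin{proposition}\label{LP}
Let $k,h\geq1$ with $2h\leq k+3$, and let $\Gamma\subset\bP^2$ be a non-empty $CB(k)$ set lying on no curve of degree less than $h$. Then $|\Gamma|\geq h(k-h+3)$.
\end{proposition}

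\begin{proof} See \cite[Lemma 2.5]{LP}. \end{proof}

\begin{lemma}\label{oncurve}
Let $k\geq 1$ and $2h\leq k+3$. A non-empty $CB(k)$ set $\Gamma$ lying on an integral curve of degree $h$ in $\bP^N$ has at least $h(k-h+3)$ points.
\end{lemma}

\begin{proof}
After a general projection we may assume $N=2$. Let $s\leq h$ be the least degree of a curve through $\Gamma$, so that $|\Gamma|\geq s(k-s+3)$. If $s<h$, B\'ezout's theorem gives $|\Gamma|\leq sh$. Then $k+3\leq s+h<2h$, a contradiction.
\end{proof}

The next lemma is related to results of \cite{Ba} and \cite[Section 4]{HKM}, which are also proved by projection. We need it for curves of larger degree than is allowed there.

\begin{lemma}\label{lift}
Let $a\geq 1$ satisfy $N(a-1)\leq k$ and $2a\leq k+1$. Let $\Gamma\subset\bP^N$ be a non-empty $CB(k)$ set with $|\Gamma|<(a+1)(k-a+2)$. Then there is a unique reduced curve of least degree containing $\Gamma$, and its degree is at most $a$.
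\end{lemma}

\begin{proof}
By Proposition \ref{LP}, the general plane projection of $\Gamma$ lies on a curve of degree $a$. We prove by induction on $s$ that a $CB(k)$ set $\Gamma$, whose general plane projection lies on a curve of degree $s$ with $N(s-1)\leq k$, lies on a curve of degree at most $s$. For $s=0$ the set is empty.

Let $Z$ be the common zero locus of the forms of degree $s$ vanishing on $\Gamma$. A general projection maps $Z$ into a plane curve of degree $s$. So $\dim Z\leq1$, and the union $C$ of the one-dimensional components of $Z$ has degree $s_1\leq s$. If $s_1=0$, then $\Gamma$ lies in a finite complete intersection of $N$ forms of degree $s$. This imposes independent conditions in degree $N(s-1)\leq k$, so $\Gamma$ is empty. If $s_1>0$, then $\Gamma\setminus C$ is $CB(k-s_1)$ and its general projection lies on a curve of degree $s-s_1$. We conclude by induction.

Now let $C$ be a curve of least degree through $\Gamma$, and let $C_1$ be a component, of degree $h_1$. The points of $\Gamma$ lying on no other component form a non-empty $CB(k-a+h_1)$ set. By Lemma \ref{oncurve} there are at least $h_1(k-a+3)>h_1a$ of them. Hence every curve of degree at most $a$ through $\Gamma$ contains $C_1$.
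\end{proof}

\section{Rational maps and congruences of curves}

From now on $n\geq2$, $\bP=\bP^{n+1}$, and $S_d$ is the space of forms of degree $d$ on $\bP$. The hypersurface $X=\{F=0\}\subset\bP$ is very general of degree $d\geq10n$, and $H$ denotes the hyperplane class and its pullbacks. A \emph{congruence} is an irreducible $n$-dimensional family of integral curves in $\bP$ with exactly one member through the general point. We freely discard its special members.

\begin{proposition}\label{vg}
\begin{enumerate}
\item[(i)] The general fiber of a generically finite dominant map $f:X\dashrightarrow Y$ of degree at least $2$ is $CB(d-n-2)$.
\item[(ii)] If $D\to X$ is a non-constant map from a smooth projective curve, then $K_D-(d-2n-2)H$ has a non-zero section. In particular $X$ contains no curve of degree at most $d/3$.
\end{enumerate}
\end{proposition}

\begin{proof}
The argument for (i) is well known (cf. \cite{GP}). Take $Y$ smooth and projective. The primitive part of $H^n(X,\mathbb Q)$ is a simple Hodge structure \cite{PS}. If $H^{n,0}(Y)\neq0$, it follows that $f^*H^{n,0}(Y)=H^{n,0}(X)$, and $f$ is birational because $K_X$ is very ample. So $H^{n,0}(Y)=0$, the graph of $f$ has null trace, and \cite[Proposition 4.2]{B} applies.

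Assertion (ii) is due to Ein and Voisin \cite{E,V}; see also the proof of \cite[Proposition 3.8]{BDELU}. For an integral curve of degree $h$ and geometric genus $g$ in $X$, it gives $(d-2n-2)h\leq 2g-2\leq h(h-3)$.
\end{proof}

\begin{proposition}\label{structure}
Let $f:X\dashrightarrow Y$ be generically finite and dominant, with $2\leq\deg f\leq d^2/(2n+2)$. Then $f$ factors as $X\dashrightarrow Y'\dashrightarrow Y$, where $Y'$ parametrizes a congruence $\{C_y\}$ of curves of degree $h$, and the following hold.
\begin{enumerate}
\item[(i)] The degree $l$ of $Y'\dashrightarrow Y$ satisfies $lh\leq d/3$.
\item[(ii)] There are distinct points $p_1,\dots,p_r\in X$ and positive integers $b_i$ such that, for general $y\in Y'$,
$$C_y\cdot X=\Gamma_y+b_1p_1+\dots+b_rp_r,$$
where $\Gamma_y$ is the fiber of $X\dashrightarrow Y'$. Moreover $b:=\sum b_i\leq h(h+n-1)$.
\end{enumerate}
In particular $\deg f=l(hd-b)$.
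\end{proposition}

\begin{proof}
Set $k=d-n-2$ and $a=\lfloor d/(n+1)\rfloor-1$. Since $d\geq10n$,
$$(a+1)(k-a+2)\geq\frac{d-n}{n+1}\Big(\frac{2d}{3}-n\Big)>\frac{d^2}{2n+2}.$$
So Lemma \ref{lift} applies to the geometric generic fiber $\Gamma$ of $f$. The curve of least degree through $\Gamma$ is invariant under the absolute Galois group of $\bC(Y)$, which is transitive on $\Gamma$. Each component contains at least two points of $\Gamma$ lying on no other component. Hence every point of $\Gamma$ lies on exactly one component, and the components are conjugate. Say there are $l$ of them, each of degree $h$, so that $lh\leq a\leq d/3$. The field of definition of one component gives the intermediate variety $Y'$.

The fibers $\Gamma_y\subset C_y$ are $CB(k)$ by Proposition \ref{vg}, so $|\Gamma_y|\geq h(d-n+1-h)>hd/2$. Thus the residual cycle $R_y=C_y\cdot X-\Gamma_y$ satisfies
$$\deg R_y\leq h(h+n-1)<h(d-2n+1-h).$$
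By Lemma \ref{oncurve},
\begin{equation}\label{noCB}
\text{no non-empty subset of the support of $R_y$ is $CB(d-2n-2)$.}
\end{equation}

Choose $Y'$ smooth and projective, such that the curves extend to a flat family $\mathcal C\subset Y'\times\bP$, and let $\pi:\mathcal C\to\bP$ be the projection. By Proposition \ref{vg}(ii) the divisor $\pi^*X$ is finite over $Y'$, so all its components dominate $Y'$. Write it as $G+R$, where $G$ is the graph of $X\dashrightarrow Y'$.

The correspondence $\pi^*X$ acts on $H^{n,0}(X)$ through the Gysin map to $H^{n+1,1}(\bP)=0$, so it has null trace. The same holds for $G$, hence for $R$. Only the components of $R$ dominating $X$ contribute to the trace. Their points over a general $y$ therefore form a $CB(k)$ set, which is empty by \eqref{noCB}. It follows that $\pi_*\pi^*X=X$. So $\pi$ is birational, the $C_y$ form a congruence, and $\bP$ dominates $Y'$.

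Suppose that some component of $R$ is not contracted to a point of $X$. Pulling it back to a general line of $\bP$, we get an integral curve $D\subset\bP^1\times X$ with two non-constant projections. On its normalization choose a non-zero section $\theta$ of $K_D-(d-2n-2)H$. For every form $Q$ of degree $d-2n-2$, the trace of $Q\theta$ on $\bP^1$ vanishes. So the general fiber of $D\to\bP^1$ is $CB(d-2n-2)$, contradicting \eqref{noCB}. Hence $R_y$ does not depend on $y$.
\end{proof}

The next two sections are devoted to the following bound.

\begin{theorem}\label{bound}
Let $h$ and $b$ be as in Proposition \ref{structure}.
\begin{enumerate}
\item[(i)] If $n=2$ or $h\geq2n$, then $b\leq h^2$.
\item[(ii)] Assume $b\leq d$. If $n=2$ or $h\geq2n^2$, then $b\leq\beta(h)$.
\end{enumerate}
\end{theorem}

In proving it we may assume $r\geq1$. We may also assume $h\geq2$, since the general line through a point of $X$ is transverse to $X$ and contains no second fixed point.

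\begin{remark}\label{spread}
The congruences and the points $p_i$ belong to countably many algebraic families. As $X$ is very general, our data extend over a smooth irreducible variety $B$ which is \'etale over $S_d$. The same applies to any further algebraic data that we choose. We denote by $F$ also a general point of $B$, and we replace $B$ by an \'etale cover of an open subset when convenient.

After an \'etale base change at the general point, a family of integral curves has a simultaneous normalization. We can also arrange that the points over the $p_i$ form disjoint sections, and that along each section $x$ the multiplicity $\mu_x$ of the branch and the order of vanishing $b_x$ of $F$ are constant. We call such a family \emph{regular}.
\end{remark}

For a general curve $C=C_y$ we denote by $\tC$ its normalization and by $g$ and $p_a$ its geometric and arithmetic genus. We put $\delta=p_a-g$. The divisor $D=\sum b_xx$ on $\tC$, where $x$ runs over the points above the $p_i$, has degree $b$.

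\section{Congruences of non-planar curves}

Let $M$ be the dimension of the family described by $C_y$ when both $y$ and $F\in B$ vary. Let $N$ be the normal sheaf of $\tC\to\bP$ modulo torsion. It has rank $n$, and $\det N$ is a subsheaf of $K_\tC+(n+2)H$. By generic smoothness, $M\leq h^0(N)$ and $N$ is generically generated by its sections.

\begin{lemma}\label{two}
Whether or not $C$ is planar, we have
\begin{align}
b+(n-1)r&\leq(n+2)h+2g-2,\label{first}\\
b&\leq M-n+r+\delta.\label{second}
\end{align}
\end{lemma}

\begin{proof}
The Jacobian determinant of the map from the normalized congruence to $\bP$ restricts to a non-zero section of $K_\tC+(n+2)H$. Let $w=0$ be a local equation of a section $x$ over $p_i$, and take coordinates $(F,t_1,\dots,t_n)$ at $p_i$. The pullback of $F$ is divisible by $w^{b_x}$, and those of the $t_j$ by $w$. So the determinant vanishes at $x$ to order at least $b_x+n-1$, which gives \eqref{first}.

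We have $hd-b\geq h(d-n+1-h)>2g-2$, so $D$ imposes $b$ conditions on $H^0(\tC,dH)$. The map $S_d\to H^0(\cO_C(d))$ is surjective, since $d\geq h-2$ \cite{GLP}. Hence the image of $S_d$ in $H^0(\tC,dH)$ has codimension at most $\delta$, and $D$ imposes at least $b-\delta$ conditions on $S_d$. The pairs $(C,D)$ depend on at most $M+r$ parameters. Counting the pairs $(F,C)$ in two ways, we get
$$\dim S_d+n\leq M+r+\dim S_d-(b-\delta).\qedhere$$
\end{proof}

\begin{proposition}\label{nonplanar}
Suppose that $C$ is not planar. If $h\geq2n$, then $b\leq h^2$. If $n=2$ or $h\geq6n$, then $b\leq\beta(h)$.
\end{proposition}

\begin{proof}
Castelnuovo's bound \cite[Theorem 3.7]{Ha} gives $p_a\leq\lfloor(h-2)^2/4\rfloor$. By \eqref{first} we get $b\leq h^2/2+nh$, which proves the first assertion.

Let $N_0\subset N$ be the subsheaf generated by the global sections. The quotient of $N_0$ by $n-1$ general sections is $\det N_0$. Therefore
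$$M\leq n-1+h^0(K_\tC+(n+2)H)=(n+2)h+g+n-2.$$
Eliminating $r$ between \eqref{first} and \eqref{second}, we obtain
$$b\leq(n+2)h-2+\frac{n+1}{n}\,p_a.$$
By Castelnuovo's bound, this is at most $\sigma(h)-1$ if $n\geq3$ and $h\geq6n$. It is at most $\sigma(h)$ if $n=2$ and $h\geq7$. It remains to treat $n=2$ and $3\leq h\leq6$.

Let $h\in\{5,6\}$ and $i=h^1(\tC,H)$. Since $N$ is a quotient of $\cO(H)^{\oplus4}$, it contains $\cO(H)^{\oplus2}$ with torsion cokernel. So $h^1(N)\leq2i$ and $M\leq\chi(N)+2i\leq4h+2i$. Averaging \eqref{first} and \eqref{second} gives $b\leq4h-2+i+p_a$. For $h=5$ we have $p_a\leq2$ and $i=0$, so $b\leq20$. For $h=6$ we have $p_a\leq4$ and $i\leq1$, so $b\leq27$.

For $h=3$, \eqref{first} gives $b\leq9$. For $h=4$ it gives $b\leq14$, unless $C$ is a smooth elliptic quartic, $r=1$ and $b=15$. In this case the tangent line of $C_y$ at $p=p_1$ varies with $y$. Indeed, otherwise we could take $t_2$ divisible by $w^2$ in the proof of \eqref{first}, and a section of a line bundle of degree $16$ would vanish to order $17$.

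Consider then the triples $(p,C,C')$, where $C,C'$ are elliptic quartics with distinct tangents at $p$. They depend on $3+14+14=31$ parameters. The union of the schemes $15p\subset C$ and $15p\subset C'$ has length $29$. It imposes independent conditions on $S_d$, since it lies in the $14$-th infinitesimal neighborhood of $p$. So the triples for which $X$ contains this union form a family of dimension at most $2$. But pairs of curves of the congruence give a family of dimension $4$, a contradiction.
\end{proof}

\section{Congruences of plane curves}

We now assume that $C_y$ spans a plane $\Pi_y$. These planes sweep out $\bP$. So they form a family of dimension $n-1$ or $n$, and the general one is not tangent to $X$ at any $p_i$.

\subsection{Deformations inside a plane}

Fix a plane $\Pi$ through the $p_i$. Consider a regular family of pairs $(F,C)$ over a smooth base, where $C\subset\Pi$ is integral of degree $h$. We require the curve $\gamma=\{F=0\}\cap\Pi$ to be smooth at $p_i$ and to meet $C$ there with multiplicity $b_i$.

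Fix a member $(F,C)$, and let $t_i$ be a general linear coordinate at $p_i$. Let $A\subset\cO_D$ be the image of $\prod_i\cO_{\Pi,p_i}$. Since $F$ maps to zero,
\begin{equation}\label{A}
A=\prod_{i}\bC[t_i]/(t_i^{a_i}),\qquad a_i\leq\max_{x\mapsto p_i}b_x\leq b_i,\qquad\sum_i a_i\geq b-\delta.
\end{equation}
A tangent vector to the base gives a derivative $\dot F\in S_d$. Let $\overline T\subset A$ be the space of the classes of these derivatives. We put $\kappa=1$ if one of the following holds, and $\kappa=0$ otherwise.
\begin{enumerate}
\item[(a)] Some tangent vector with $\dot F=0$ induces a non-zero normal vector field on the smooth part of $C$.
\item[(b)] A section of the simultaneous normalization maps to a fixed point of $\Pi$ other than the $p_i$.
\end{enumerate}

The following lemma refines the classical count of parameters for plane curves of given genus.

\begin{lemma}\label{key}
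Let $0\leq j_i\leq a_i$ be integers with $\sum j_i\leq3h-2$, and let $J=\prod_i(t_i^{j_i})\subset A$. Then $\overline T\cap J$ has codimension at least $b-\sigma(h)+\kappa$ in $J$.
\end{lemma}

\begin{proof}
A tangent vector to the base gives, locally on $\tC$, a vector field along $\tC\to\Pi$, well defined up to a tangential one. Its wedge product with the differential of $\tC\to\Pi$ is a section $\eta\in H^0(K_\tC+3H)$, which depends linearly on the tangent vector.

We compute $\eta$ at a point $x$ over $p_i$. Let $w=0$ be a local equation of the section through $x$. Use the coordinates $t=t_i$ and $z=F$ on $\Pi$, where $F$ is the fixed member. Then $\eta=\dot t\,dz-\dot z\,dt$. Since the family is regular,
$$\dot t\equiv0\pmod{w^{\mu_x}},\qquad\dot F+\dot z\equiv0\pmod{w^{b_x}}.$$
The forms $dt$ and $dz$ have orders $\mu_x-1$ and $b_x-1$ at $x$. Therefore
$$\eta/dt\equiv\dot F\pmod{w^{b_x}}.$$
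In particular $\eta$ determines the class of $\dot F$ in $A$.

For each $i$ choose $x_i$ over $p_i$ with $b_{x_i}\geq a_i$. If the class of $\dot F$ lies in $J$, then $\eta$ belongs to $H^0(K_\tC+3H-\sum j_ix_i)$. This linear system has degree at least $2g$. So it has no base points, and its space of sections has dimension $3h+g-1-\sum j_i$. In case (a) a non-zero $\eta$ corresponds to the zero class. In case (b) all the $\eta$ vanish at one further point. Hence
$$\dim(\overline T\cap J)\leq3h+g-1-\textstyle\sum j_i-\kappa.$$
By \eqref{A}, $\dim J\geq b-\delta-\sum j_i$. Since $3h+g+\delta-1=\sigma(h)$, the lemma follows.
\end{proof}

Order the monomials $t_i^j$ of $A$ lexicographically in $(i,j)$. The \emph{initial monomial} of a non-zero element of $A$ is the first one occurring in it. By Lemma \ref{key}, at least $b-\sigma(h)+\kappa$ monomials of $J$ are not initial monomials of elements of $\overline T\cap J$. We call them \emph{missing}.

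\subsection{Planes through a line}\label{lines}

Suppose that a line $L$ containing all the $p_i$ has been chosen, depending algebraically on $F\in B$. Let $e_i$ be the intersection multiplicity of $L$ and $X$ at $p_i$. Let $B'$ be a component of a general fiber of the map $F\mapsto(L,F|_L)$. The points $p_i$ are roots of $F|_L\neq0$, so they are constant on $B'$. The tangent space of $B'$ at a general point is a subspace
$$T\subset H^0(\cI_L(d)).$$
Let $c$ be its codimension. It is at most the number of parameters on which $L$ depends, so $c\leq2n$.

Let $y=(y_1,\dots,y_n)$ be linear equations of $L$. A plane $\Pi\supset L$ corresponds to a point $\lambda\in\bP^{n-1}$, with $y|_\Pi=\lambda\ell$ for an equation $\ell$ of $L$ in $\Pi$. Let $z_i$ be a general linear form vanishing at $p_i$, and let $z_0$ be a general linear form. For a form $\psi(y)$ of degree $k\geq1$ and $ke_i\leq j<b_i$, define
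\begin{equation}\label{test}
F_{i,j,\psi}=\psi(y)\,z_i^{\,j-ke_i}\,z_0^{\,*}\prod_{i'\neq i}z_{i'}^{\,b_{i'}}\in H^0(\cI_L(d)).
\end{equation}
The exponent of $z_0$ is chosen to make the degree equal to $d$; this is possible when $b\leq d$. On $\gamma=X\cap\Pi$ the form $\ell$ has order $e_i$ at $p_i$. So the class of $F_{i,j,\psi}$ in $A$ is zero at the other points, and at $p_i$ it equals $\psi(\lambda)t_i^j$ times a unit.

\begin{lemma}\label{cost}
Assume that $b\leq d$ and that the general plane through $L$ contains a curve of the congruence. Put $\kappa=1$ if it contains infinitely many, and $\kappa=0$ otherwise. Then
$$\big(b-\sigma(h)+\kappa\big)\binom{n+1}{2}\leq c.$$
\end{lemma}

\begin{proof}
Let $\Pi$ be a general plane through $L$, and let $C\subset\Pi$ be a curve of the congruence. Both $C$ and $L$ contain the subscheme $\sum\min\{b_i,e_i\}p_i$ of $\gamma$, so this has length at most $h$. Hence the integers $j_i=\min\{a_i,2e_i\}$ satisfy $\sum j_i\leq2h\leq3h-2$.

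Apply Lemma \ref{key} to the pairs $(F,C)$ with $F\in B'$ and $C\subset\Pi$. By generic smoothness $\overline T$ is the image of $T$. We get a set $E$ of at least $b-\sigma(h)+\kappa$ pairs $(i,j)$, with $2e_i\leq j<a_i$, such that $t_i^j$ is missing. There are finitely many possibilities for $E$. So, for fixed general $F$, the same set occurs for a Zariski dense set of $\lambda\in\bP^{n-1}$.

For $(i,j)\in E$ take quadratic forms $\psi_{ij}(y)$, not all zero, and let $\Phi=\sum F_{i,j,\psi_{ij}}$. Let $(i,j)$ be the first pair with $\psi_{ij}\neq0$, and choose $\lambda$ in the dense set with $\psi_{ij}(\lambda)\neq0$. The class of $\Phi$ lies in $J$ and has initial monomial $t_i^j$, so $\Phi\notin T$. Thus $H^0(\cI_L(d))/T$ has dimension at least $|E|\binom{n+1}{2}$.
\end{proof}

\begin{proposition}\label{axis}
Suppose that all the planes $\Pi_y$ contain a line $L$, as happens when $r\geq2$. Then $b\leq h^2$. If moreover $b\leq d$, then $b\leq\beta(h)$.
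\end{proposition}

\begin{proof}
The plane $\Pi_y$ varies, so $L$ contains all the $p_i$. The general plane through $L$ contains a one-dimensional family of curves $C_y$. Two of them share the subscheme $\sum b_ip_i$ of $\gamma$, so $b\leq h^2$. If $b\leq d$, Lemma \ref{cost} with $\kappa=1$ gives $b-\sigma(h)+1\leq4/(n+1)$. Since $\beta(2)=4$, the two inequalities together give $b\leq\beta(h)$.
\end{proof}

\subsection{Planes through a point}

Assume now that $r=1$, and write $p=p_1$.

\begin{proposition}\label{pointsurface}
If $n=2$ and $b\leq d$, then $b\leq\beta(h)$.
\end{proposition}

\begin{proof}
Suppose that the planes $\Pi_y$ form a one-dimensional family. Each is covered by curves of the congruence, so only one passes through the general point of $\bP^3$. Then they form a pencil, and Proposition \ref{axis} applies.

Otherwise the general plane through $p$ is some $\Pi_y$. Let $L$ join $p$ to a fixed general point of $\bP^3$. Then $c\leq2$, and Lemma \ref{cost} gives $b\leq\sigma(h)$. We only have to exclude $h=2$ and $b=5$.

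Take affine coordinates $(s,t,z)$ centered at $p$, in which $L$ is the $z$-axis and $X$ is given by $z=\varphi_2+\varphi_3+\varphi_4+\cdots$, with $\varphi_j(s,t)$ homogeneous of degree $j$. A conic having contact $5$ with the germ $z=q_2x^2+q_3x^3+q_4x^4+\cdots$ can be smooth only if $q_2\neq0$. Its equation is then
$$z=q_2x^2+\frac{q_3}{q_2}\,xz+\frac{q_2q_4-q_3^2}{q_2^3}\,z^2.$$
So the conic in the plane through $L$ with direction $(s:t)$ meets $L$ again at $z=1/\rho(s:t)$, where
\begin{equation}\label{rho}
\rho=\frac{\varphi_2\varphi_4-\varphi_3^2}{\varphi_2^3}.
\end{equation}
Exactly one conic passes through the general point of $L$. Hence $\rho$ has degree one, and its numerator and denominator share a factor of degree $5$.

This imposes five conditions on $(\varphi_2,\varphi_3,\varphi_4)$. If $\varphi_2=uv$ with $u,v$ independent, then $\varphi_3=uvw$ (two conditions), and $u^2v$ or $uv^2$ divides $\varphi_4-uvw^2$ (three conditions). If $\varphi_2=u^2$ (one condition), then $\varphi_3=u\psi$ (one condition), and $u^3$ divides $\varphi_4-\psi^2$ (three conditions). The pairs $(p,L)$ with $p\in X\cap L$ depend on only four parameters. So no such pair exists on a general surface.
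\end{proof}

In higher dimension the $\Pi_y$ are special among the planes through $p$, and Lemma \ref{cost} no longer applies. We replace it by the following observation.

\begin{lemma}\label{rational}
There are a line $L\ni p$ and a non-constant morphism $\lambda$ from $\bP^1$ to the space $\bP^{n-1}$ of planes through $L$, such that one of the following holds for general $s\in\bP^1$.
\begin{enumerate}
\item[(a)] The plane $\lambda(s)$ contains infinitely many curves of the congruence.
\item[(b)] The source $\bP^1$ is $L$, and the plane $\lambda(s)$ contains a curve of the congruence through $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the planes $\Pi_y$ form a family of dimension $n$. Take a general line $L$ through $p$, and let $\lambda(s)$ be the plane of the curve through $s\in L$. If $\lambda$ were constant, a general $\Pi_y$ would contain infinitely many curves of the congruence, which is impossible. So (b) holds.

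Suppose that the family has dimension $n-1$. Its general plane is covered by curves of the congruence, so exactly one plane passes through the general point of $\bP$. Projecting from $p$, we obtain a $\bP^1$-bundle $V$ over a smooth projective model of the family, and a birational morphism $V\to\bP^n$ which embeds the fibers as lines. The relative canonical divisor of this morphism has degree $-2+(n+1)>0$ on the fibers. So some exceptional divisor dominates the family of planes.

By Abhyankar's lemma \cite[Proposition 1.43]{D}, through the general point of this divisor passes a rational curve which is contracted in $\bP^n$. Its image point is a line $L$ through $p$. The curve is not a fiber of the bundle, so it gives a non-constant family of planes through $L$ which contains a general $\Pi_y$. Thus (a) holds.
\end{proof}

\begin{proposition}\label{point}
If $n\geq3$, $h\geq2n^2$ and $b\leq d$, then $b<\sigma(h)$.
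\end{proposition}

\begin{proof}
Suppose $b\geq\sigma(h)$. Extend $L$ and $\lambda$ over $B$, and use the notation of Subsection \ref{lines}, with $e=e_1$. The form $F|_L$ has a root of multiplicity $e$, so
$$0\leq c\leq2n-e+1.$$
Differentiating $\lambda$ along $B'$ gives a linear map $\alpha:T\to H^0(\bP^1,\lambda^*T_{\bP^{n-1}})$. For general $(F,s)\in B'\times\bP^1$, consider the locus in $B'$ on which the plane $\lambda(s)$ stays fixed. By generic smoothness its tangent space is
$$T_s=\{\dot F\in T:\alpha(\dot F)(s)=0\}.$$

We apply Lemma \ref{key} over this locus, with $j_1=\min\{a_1,4n^2\}\leq3h-2$. By Lemma \ref{rational} we have $\kappa=1$, so there is a missing monomial $t_1^j$, and $4n^2\leq j<a_1$. For fixed general $F$, the same $j$ occurs for infinitely many $s$.

Put $k=4n-e$, so that $k\geq1$ and $ke\leq4n^2\leq j$. Let $W=H^0(\cO_{\bP^{n-1}}(k))$, and let $U\subset W$ consist of the $\psi$ with $F_{1,j,\psi}\in T$. It has codimension at most $c$. Since $t_1^j$ is missing, for infinitely many $s$ and all $\psi\in U$ we have
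\begin{equation}\label{implication}
\alpha(F_{1,j,\psi})(s)=0\ \Longrightarrow\ \psi(\lambda(s))=0.
\end{equation}

Let $\mathcal K$ and $\mathcal E$ be the kernel and the image of the map $U\otimes\cO_{\bP^1}\to\lambda^*T_{\bP^{n-1}}$ induced by $\alpha$. Put $\tau=\deg\lambda^*\cO(1)>0$. The sheaf $\lambda^*T_{\bP^{n-1}}/\mathcal E$ is globally generated, so its degree is non-negative. Hence $-\deg\mathcal K=\deg\mathcal E\leq n\tau$.

Let $\mathcal M$ be the kernel of $W\otimes\cO_{\bP^{n-1}}\to\cO(k)$. By \eqref{implication}, $\mathcal K$ is a subbundle of $\lambda^*\mathcal M$. The quotient $\mathcal Q$ satisfies
$$\operatorname{rk}\mathcal Q\leq c+n-2,\qquad\deg\mathcal Q\leq(n-k)\tau.$$
On the other hand $\mathcal M(1)$ is globally generated, because the relations among the monomials of degree $k$ are generated by linear ones. So $\deg\mathcal Q\geq-\tau\operatorname{rk}\mathcal Q$. We conclude that $k\leq c+2n-2\leq4n-e-1$, contradicting the choice of $k$.
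\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Assertion (ii) follows from Propositions \ref{nonplanar}, \ref{axis}, \ref{pointsurface} and \ref{point}, since $2n^2\geq6n$ for $n\geq3$.

Let $h\geq2n$. Propositions \ref{nonplanar} and \ref{axis} give (i), unless $C$ is planar and $r=1$. In that case the plane depends on at most $3(n-1)$ parameters, and the curve in it on at most $h^0(K_\tC+3H)=3h+g-1$. So \eqref{second} gives $b\leq\sigma(h)+2n-2\leq h^2$.

Finally, if $n=2$ and $h\leq3$, then $b\leq h(h+1)\leq d$, and (ii) gives $b\leq\beta(h)=h^2$.
\end{proof}

\section{Proof of the main theorems}

\subsection{Construction of the maps}

Let $L$ be a line, let $p_1,\dots,p_r\in L\cap X$, and let $b=\sum b_i<d$. For a plane $\Pi\supset L$ consider the following condition.
\begin{enumerate}
\item[$(*)$] The curve $\gamma=X\cap\Pi$ is smooth at the $p_i$, and the curves of degree $h$ in $\Pi$ containing the divisor $Z=\sum b_ip_i$ of $\gamma$ have base scheme exactly $Z$ on $\gamma$.
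\end{enumerate}
In an irreducible family of such data, $(*)$ is an open condition on the open set where $h^0(\Pi,\cI_Z(h))$ is minimal.

Suppose that $(*)$ holds for the general plane through $L$. The generic plane section through $L$ is a curve over $K=\bC(\bP^{n-1})$ with function field $\bC(X)$, and $Z$ is defined over $K$. The ratio of two general forms of degree $h$ through $Z$ is a function $u$ of degree $hd-b$ on this curve. Since $K(u)$ is a rational function field, $hd-b\in\cL(X)$.

\begin{lemma}\label{model}
Let $Z$ be an effective divisor of degree $b<d$ on a smooth plane curve $C$ of degree $h$, with $h^0(\bP^2,\cI_Z(h))\geq2$. Then the general curve $\gamma$ of degree $d$ containing $Z$ satisfies $(*)$.
\end{lemma}

\begin{proof}
The base locus of $|\cI_Z(h)|$ is finite, since $C$ is irreducible. The sheaf $\cI_Z(d)$ is globally generated, so $\gamma$ avoids the base points outside $Z$. At $p_i$ we have $\cI_Z=(G,t^{b_i})$, where $G$ is an equation of $C$ and $t$ is a parameter on $C$. The equation of $\gamma$ is a combination of these generators with unit coefficients. So $\gamma$ is smooth at $p_i$ and meets $C$ there exactly in $Z$.
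\end{proof}

\begin{proposition}\label{existence}
If $0\leq b<d$ and $b\leq\beta(h)$, then $hd-b\in\cL(X)$.
\end{proposition}

\begin{proof}
Suppose first that $b\leq\sigma(h)-1$. Let $p$ be a general point of a smooth plane curve of degree $h$, and let $Z=bp$. Since $p$ is not an inflection point of $|hH|$, we have $h^0(\cI_Z(h))=\sigma(h)+1-b\geq2$, the least possible value. By Lemma \ref{model} and openness, $(*)$ holds for a general hypersurface through $p$, a general line $L\ni p$ and a general plane through $L$.

It remains to treat $n\in\{2,3\}$, $h\geq3$ and $b=\sigma(h)$. Put $g=\binom{h-1}{2}$, so that $b=3h+g-1$. Take affine coordinates $(x,y)\in\bC\times\bC^n$ with $L=\{y=0\}$. If $\{F=0\}$ meets $L$ transversally at distinct points $p_i=(x_i,0)$, $i=1,\dots,h$, its branches there are given by
$$x=\xi_i(y)=x_i+\xi_{i,1}(y)+\xi_{i,2}(y)+\xi_{i,3}(y)+\cdots,$$
with $\xi_{i,j}$ homogeneous of degree $j$. Let $\mathcal R$ be the set of such $(F,x_1,\dots,x_h)$ satisfying the \emph{Reiss relation} (cf. \cite[Chapter 5]{GH})
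$$\xi_{1,2}+\dots+\xi_{h,2}=0.$$
Since $\sigma(h)<d$ and $d\geq20$, we have $4h\leq d$. So the $3$-jets of $F$ at the $p_i$ can be prescribed arbitrarily. As the relation is linear in the $\xi_i$, the set $\mathcal R$ is irreducible.

We claim that a general $F$ is projectively equivalent to a general member of $\mathcal R$. Choose a member with $\xi_{i,1}=\xi_{i,2}=0$ for all $i$, and make the substitution $y\mapsto y+u+xv$, with $u,v\in\bC^n$. To first order in $(u,v)$, the sum $\sum\xi_{i,2}$ becomes
$$\partial_uP+\partial_vQ,\qquad\text{where }P=\sum\xi_{i,3},\quad Q=\sum x_i\xi_{i,3}.$$
The cubics $P$ and $Q$ can be chosen at will. Take $P=\sum y_j^3$, and $Q=y_1^2y_2$ or $Q=y_1y_2y_3$ according as $n=2$ or $n=3$. Their partial derivatives span all the quadratic forms. The claim follows from the implicit function theorem.

We now check $(*)$ for a general member of $\mathcal R$ and a general plane through $L$, with
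$$Z=3(p_1+\dots+p_h)+(g-1)p_1.$$
Let $G$ be obtained from $\prod(x-\xi_i(y))$ by discarding the terms of degree at least $3$ in $y$. By the Reiss relation the coefficient of $x^{h-1}$ has degree at most one, so $G$ has total degree $h$. On a plane through $L=\{\ell=0\}$, the polynomial $G$ and the multiples of $\ell^3$ span a space of dimension $g+1$ of forms of degree $h$ vanishing on $3\sum p_i$. Hence $h^0(\cI_Z(h))\geq2$ throughout $\mathcal R\times\bP^{n-1}$.

It is enough to find one point of $\mathcal R\times\bP^{n-1}$ where equality and $(*)$ both hold. Take a smooth plane curve $C$ of degree $h$ meeting $L$ transversally at $p_1,\dots,p_h$, with $p_1$ general on $C$, and define $Z$ on $C$ by the same formula. Then
$$h^0(\cI_Z(h))=1+h^0(K_C-(g-1)p_1)=2.$$
The sum of the $h$ branches of $C$ has degree at most one in the transverse coordinate, so they satisfy the Reiss relation. The curve $\gamma$ of Lemma \ref{model} has the same $2$-jets as $C$ at the $p_i$. A cone over $\gamma$ is therefore the required member of $\mathcal R$.
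\end{proof}

\subsection{The gaps}

Together with Proposition \ref{existence}, the next statement proves Theorems \ref{ThA} and \ref{ThB}. The value $m=1$ is excluded because $X$ is not rational.

\begin{theorem}\label{gaps}
Let $d\geq8(n+1)^2$, and let $f:X\dashrightarrow Y$ be a generically finite dominant map of degree $m=hd-b\geq2$, with $0\leq b<d$. If $n=2$ or $h\geq2n^2$, then $b\leq\beta(h)$.
\end{theorem}

\begin{proof}
Suppose $b>\beta(h)$. Then $\sigma(h)\leq b<d$, so $h<\sqrt{2d}$ and $m\leq d^2/(2n+2)$. Proposition \ref{structure} gives a congruence with invariants $h',b'$ and an integer $l$ such that $m=l(h'd-b')$. Put $h''=lh'$ and $b''=lb'$, so that $m=h''d-b''$ and $h\leq h''\leq d/3$.

If $n=2$ or $h'\geq2n$, Theorem \ref{bound}(i) gives $b''\leq(h'')^2/l$. Otherwise $h''\geq2n^2\geq6n$, and
$$b''\leq h''(h'+n-1)\leq3nh''\leq(h'')^2/2.$$
Thus $b''\leq(h'')^2$ in all cases, and $b''\leq(h'')^2/2$ if $l\geq2$.

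If $h''\geq h+1$, then $m\geq h''(d-h'')\geq(h+1)(d-h-1)$, that is, $b+d\leq(h+1)^2$. This is impossible, because $b+d\geq2\sigma(h)+1=h^2+3h+1$. So $h''=h$ and $b''=b$. Since $b>h^2/2$, we must have $l=1$. Then $(h',b')=(h,b)$, contradicting Theorem \ref{bound}(ii).
\end{proof}

\begin{remark}\label{undecided}
Let $n\geq3$, $h<2n^2$ and $b>\beta(h)$. In the proof above we still have $b''\leq h''(h''+n-1)$. This gives $b\leq h(h+n-1)$ if $h''=h$, and $b+d\leq(h+1)(h+n)$ if $h''>h$. So the number of degrees not decided by Theorem \ref{ThB} is bounded independently of $d$.
\end{remark}

\section{Applications}

\subsection{The largest gap}

\begin{corollary}\label{largest}
Let $X\subset\bP^{n+1}$ be very general of degree $d$, with $d\geq72$ if $n=2$ and $d\geq2n^4+3n^2+2$ if $n\geq3$. Let $h$ be the largest integer with $\beta(h)\leq d-2$. Then the largest integer not in $\cL(X)$ is
$$hd-\beta(h)-1=\sqrt2\,d^{3/2}+O(d).$$
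It is also the largest integer which is not the index of a subfield of $\bC(X)$ containing $\bC$.
\end{corollary}

\begin{proof}
If $n\geq3$, the bound on $d$ gives $h\geq2n^2$. Theorem \ref{gaps} excludes this integer, and Proposition \ref{existence} realizes all the larger ones.
\end{proof}

For instance, a very general surface of degree $100$ has a rational map to $\bP^2$ of every degree $m\geq1110$, and none of degree $1109$.

\subsection{Correspondences with null trace}\label{nulltrace}

The gap theorems of \cite{LP} and \cite{P} hold for all correspondences with null trace. Theorems \ref{ThA} and \ref{ThB} do not extend to that setting.

Indeed, let $m=hd-b$ be as in \eqref{hb}, with $b\leq h^2$. By \cite{C}, the general plane section of $X$ through a general line has a base point free pencil of degree $m$. After a generically finite base change $T\to\bP^{n-1}$, with $T$ smooth and projective, these pencils define a correspondence of degree $m$ on $(T\times\bP^1)\times X$. It has null trace, because $T\times\bP^1$ has no holomorphic $n$-forms. In the range of our theorems, the integers with $\beta(h)<b\leq h^2$ are therefore degrees of correspondences with null trace but not of rational maps. For surfaces the first examples of this kind are $4d-16$ and $4d-15$.

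\subsection{Osculating conics in high dimension}

We finally show that the restriction on $h$ in Theorem \ref{ThB} cannot simply be dropped.

\begin{proposition}\label{exotic}
If $n\geq9$ and $d\geq10n$, then $\cL(X)$ contains an integer $m$ with $d<m\leq2d-5$.
\end{proposition}

\begin{proof}
Use affine coordinates $(s,t,w_1,\dots,w_{n-1})$, with origin $p$, and let $\Lambda=\{w=0\}$. For a vector $v$ put $F_v=(\partial_vF)|_\Lambda$. Consider the following conditions.
\begin{enumerate}
\item[(i)] $F|_\Lambda\equiv t^2u(s,t)$ modulo $(s,t)^5$, with $u(0,0)\neq0$.
\item[(ii)] For $v=\partial/\partial w_a$ and all $a$, the series $F_v/u$ has no term in $s^2$.
\end{enumerate}
They amount to $9$ and $n-1$ equations respectively, and they are satisfied by
$$t^2+st^3+w_1+sw_2+s^3w_3+s^2t\,w_4+\frac{s^2}{2}\sum_{a\geq5}w_a^2+s\sum_{a=1}^4w_aw_{a+4}.$$
Replace each $w_a$ in this polynomial by $w_a+\ell_a(s,t)$, with $\deg\ell_a\leq1$. To first order, $\ell_1,\dots,\ell_4$ change the equations (i) arbitrarily. The remaining $\ell_a$ preserve (i) and change the equations (ii) arbitrarily. By the implicit function theorem, a general $F$ satisfies (i) and (ii) in suitable coordinates.

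By (i), condition (ii) then holds for every $v$. We may also assume that $F_v/u$ has a non-zero term in $st$ for general $v$, since this is true for the polynomial above.

For general $v$, parametrize the $3$-space spanned by $\Lambda$ and $v$ by $(s,t,0)+zv$. Modulo $(s,t)^5$, the section of $X$ has equation $z=-t^2u/F_v+\mathrm{const}\cdot t^4$. Substituting in \eqref{rho}, we find
$$\rho=[F_v/u]_2/t^2+\mathrm{const},$$
where $[\ ]_2$ denotes the quadratic part. This function has degree one.

The planes through $p$ which meet $\Lambda$ in a line form a rational $n$-fold $Y$. The general one contains a smooth conic with contact at least $5$ with $X$ at $p$, and since $\deg\rho=1$ these conics form a congruence. As in the proof of Proposition \ref{structure}, every component of the pullback of $X$ to the family dominates $Y$, and one of them is birational to $X$. This gives a dominant map $X\dashrightarrow Y$ of degree $m\leq2d-5$. Its fibers are $CB(d-n-2)$ and lie on smooth conics, so $m\geq2(d-n-1)>d$ by Lemma \ref{oncurve}.
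\end{proof}

\end{document}
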